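# Filters of projections in the Calkin algebra: all states, large continuum, and the Silver model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice proved it consistent, with $2^{\aleph_0}=\aleph_2$, that every pure state $\phi$ on the Calkin algebra has projections $p,q$ with $\phi(p)=\phi(q)=1$ and $\sup\{\phi(r):r\le p,q\}<1$. We obtain this for all states, with supremum $0$ and with the continuum arbitrarily large. For pure states we prove a zero–one law in ZFC, answering a question of Bice. We also show that the existence of a maximal centred filter of projections lies strictly between the existence of a P-point and the existence of a P-measure. In particular, there is a P-measure in the Silver model, which answers a question of Borodulin-Nadzieja, Cancino-Manríquez and Morawski.

## 1. Introduction

Let $H=\ell_2(\omega)$, with basis $(e_n)$, and let $\pi:\mathcal B(H)\to\mathcal Q$ be the quotient map onto the Calkin algebra. For a state $\phi$ on $\mathcal Q$, let $\mathcal P(\phi)$ be the set of projections $p$ with $\phi(p)=1$. We say that

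- $\phi$ is **directed** if any two members of $\mathcal P(\phi)$ have a lower bound in $\mathcal P(\phi)$;
- $\phi$ has a **null meet** if there are $p,q\in\mathcal P(\phi)$ such that $\phi(r)=0$ for every projection $r\le p,q$.

The maximal centred sets of projections are exactly the sets $\mathcal P(\phi)$ with $\phi$ pure [Bi, §§2, 4]. So maximal centred filters correspond to directed pure states. These also correspond to the *quantum P-points* of Gould [Go].

A **measure** means a finitely additive probability measure on $\mathscr P(\omega)$ vanishing on finite sets. It is a **P-measure** if every decreasing sequence $(X_n)$ has a pseudointersection of measure $\inf_n\mu(X_n)$.

Ideals on $\omega$ are proper and contain the finite sets. An ideal $\mathcal I$ is a **P-ideal** if any countably many members are almost contained in a single member. It is **ccc** if $\mathscr P(\omega)/\mathcal I$ is ccc. We use the same terms for the dual filters. The ccc P-ideals correspond to the nonempty closed ccc P-sets of $\omega^*$.

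The existence statements are related by

$$\text{P-point}\Rightarrow\text{directed pure state}\Rightarrow\text{P-measure}\Rightarrow\text{directed state}\Rightarrow\text{ccc P-ideal}.\tag{$*$}$$

The first implication follows from [Bi, §5] and [MSS]; see also [Go]. The second is [Bi, Theorem 6.2]. The last two follow from Proposition 3.1 below.

### Previous results

Each of the following is consistent with $2^{\aleph_0}=\aleph_2$.

- There is no P-point (Shelah [Sh]).
- There is no P-measure (Mekler [Me]).
- There is no ccc P-ideal (Frankiewicz, Shelah and Zbierski [FSZ]).
- There is no directed pure state, and every pure state has $p,q\in\mathcal P(\phi)$ with $\max\{\phi(r):r\le p,q\}<1$. This is Bice's main theorem [Bi, Theorem 6.3 and Corollary 6.6].

Chodounský and Guzmán [CG] showed that there are no P-points in the Silver model. The same holds after large countable support products of Silver forcing, where the continuum is arbitrarily large; see also [CGV].

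Borodulin-Nadzieja, Cancino-Manríquez and Morawski [BCM] constructed a model with a P-measure and no P-point. They left open whether there is a P-measure in the Silver model.

### New results

All consistency statements are relative to ZFC.

**Theorem A.** *It is consistent, with $2^{\aleph_0}$ arbitrarily large, that the following hold.*

1. *Every state on $\mathcal Q$, pure or not, has a null meet.*
2. *For every σ-unital non-unital C\*-algebra $A$ and every state $\phi$ on $M(A)/A$, there is $a\ge0$ with $\phi(a)=0$ such that $ab=0$ implies $\phi(b)=0$.*
3. *There is no ccc P-ideal, and hence no P-measure.*

This improves Bice's theorem in three ways. Purity is dropped, the bound becomes $0$, and the restriction on the continuum is removed.

**Theorem B (ZFC).** *Every pure state on $\mathcal Q$ either is directed or has a null meet.*

This answers [Bi, Question 5.9], which asks for a pure state with neither property.

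**Theorem C.** *Assume CH, and force with a countable support iteration or a countable support product of Silver forcing. In the extension there is a directed pure state $\phi$ such that $\mathcal P(\phi)$ is generated by a decreasing $\omega_1$-sequence of ground-model projections. Its restriction to the diagonal is a P-measure.*

Thus the Silver model contains a P-measure, and the first implication in $(*)$ does not reverse. Also, the large-continuum models of [CG] do not satisfy even Bice's original conclusion.

**Theorem D.** *It is consistent, with $2^{\aleph_0}$ arbitrarily large, that there is a P-measure but no directed pure state.*

This strengthens the main theorems of both [Bi] and [BCM], and shows that the second implication in $(*)$ does not reverse. The model has a directed state, so Theorem A(1) is strictly stronger than its restriction to pure states.

## 2. The zero–one law

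For $X\subseteq\omega$, let $P_X$ be the projection onto $\overline{\operatorname{span}}\{e_n:n\in X\}$, and put $p_X=\pi(P_X)$. Each state $\phi$ gives a measure $\mu_\phi(X)=\phi(p_X)$. We use four standard facts.

- If $0\le c\le1$ and $\phi(c)=1$, then $\phi(cb)=\phi(b)=\phi(bc)$ for all $b$.
- For projections, $r\le p,q$ if and only if $(2-p-q)r=0$.
- By the Weyl–von Neumann theorem, every $a\in\mathcal Q_+$ lifts to a positive operator of norm $\|a\|$ that is diagonal in some orthonormal basis.
- By Kadison transitivity, the unitaries of $\mathcal Q$ act transitively on the unit sphere of each irreducible representation.

The first lemma is a variant of the construction in [Bi, Theorem 4.1].

**Lemma 2.1.** *If $\phi$ is a state, $a\in\mathcal Q_+$ and $\phi(a)=0$, there are $p,q\in\mathcal P(\phi)$ such that $ar=0$ for every projection $r\le p,q$.*

*Proof.* After scaling, write $a=\pi(D)$, where $Df_n=d_nf_n$ for an orthonormal basis $(f_n)$ and $d_n\in[0,1]$. The state $\phi$ induces a measure with respect to this basis. An uncountable almost disjoint family contains an infinite null set $Z$. Put $X=\omega\setminus Z$ and fix a bijection $j:X\to Z$.

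Let $P$ project onto the closed span of the $f_n$ for $n\in X$. Let $Q$ project onto the closed span of the orthonormal vectors
$$\sqrt{1-d_n}\,f_n+\sqrt{d_n}\,f_{j(n)}\qquad(n\in X).$$
Then $p=\pi(P)$ and $q=\pi(Q)$ satisfy $\phi(p)=1$ and $p(1-q)p=ap$. Hence $\phi(1-q)=\phi(ap)=0$. If $r\le p,q$, then $ar=apr=p(1-q)r=0$. ∎

The next lemma is essentially due to Zamora-Avilés; see [Go].

**Lemma 2.2.** *Let $D\ge0$ be diagonal in an orthonormal basis $(f_j)$, and let $b\in\mathcal Q$ satisfy $\pi(D)b=0$. There is a projection $R$, diagonal in the same basis, such that $DR$ is compact and $\pi(R)b=b$.*

*Proof.* Write $Df_j=d_jf_j$ and $b=\pi(B)$. Let $R_J$ project onto $\overline{\operatorname{span}}\{f_j:j\in J\}$. For $k\ge1$ put $J_k=\{j:d_j\ge1/k\}$.

Each $R_{J_k}B$ is compact, so there is $m_k$ with $\|R_{J_k\setminus m_k}B\|\le2^{-k}$. Let $J=\bigcup_k(J_k\setminus m_k)$. Since
$$B^*R_JB\le\sum_kB^*R_{J_k\setminus m_k}B,$$
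the operator $R_JB$ is compact. Take $R=1-R_J$. ∎

**Corollary 2.3.** *If $\phi$ is directed, the null sets of $\mu_\phi$ form a ccc P-ideal.*

*Proof.* The null ideal of any measure is ccc. Given null sets $X_k$, put $D=\sum_k2^{-k}P_{X_k}$. Lemma 2.1 and directedness give $r\in\mathcal P(\phi)$ with $\pi(D)r=0$. Lemma 2.2 gives $X$ with $p_X\ge r$ and $DP_X$ compact. Then $\omega\setminus X$ is null and almost contains every $X_k$. ∎

**Proof of Theorem B.** Let $(\rho,K,\xi)$ be the irreducible GNS representation of $\phi$. For $a\in\mathcal Q_+$, let $K_a$ be the closed span of the spaces $\rho(r)K$, where $r$ ranges over the projections with $ar=0$. Then $K_a\subseteq\ker\rho(a)$.

*Case 1: $K_a\ne\ker\rho(a)$ for some $a$.* Choose a unit vector $\eta\in\ker\rho(a)$ orthogonal to $K_a$, and a unitary $u\in\mathcal Q$ with $\rho(u)\xi=\eta$. Then $\phi(u^*au)=0$. If $r$ is a projection with $u^*aur=0$, then $a(uru^*)=0$, and so
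$$\phi(r)=\langle\rho(uru^*)\eta,\eta\rangle=0.$$
Lemma 2.1, applied to $u^*au$, shows that $\phi$ has a null meet.

*Case 2: $K_a=\ker\rho(a)$ for all $a$.* Let $p,q\in\mathcal P(\phi)$ and $a=2-p-q$. Then $\xi\in K_a$. So $\xi$ lies in the closed span of countably many spaces $\rho(r_n)K$ with $ar_n=0$.

Apply Lemma 2.2 to a diagonal lift of $a$ and to $b=\sum_n2^{-n}r_n$. We obtain a projection $r$ with $ar=0$ and $(1-r)b(1-r)=0$. Thus $r_n\le r\le p,q$ for all $n$. It follows that $\rho(r)\xi=\xi$, so $r\in\mathcal P(\phi)$. Hence $\phi$ is directed. ∎

## 3. Arbitrary states

The statement that all states have null meets has an exact commutative equivalent.

**Proposition 3.1.** *The following are equivalent.*

1. *There is no measure whose null sets form a P-ideal.*
2. *The assertion of Theorem A(2) holds.*
3. *Every state on $\mathcal Q$ has a null meet.*
4. *No state on $\mathcal Q$ is directed.*

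*Proof.* Lemma 2.1 gives (2)⇒(3), and (3)⇒(4) is trivial.

**(1)⇒(2).** We first prove a claim.

*Claim. For every measure $\mu$ there is a partition of $\omega$ into null sets $N_k$, $k\in\omega$, such that every set meeting each $N_k$ finitely is null.*

For a countable family $\mathcal A=\{A_k:k\in\omega\}$ of null sets, let $\mathcal A^\perp$ consist of the sets meeting each $A_k$ finitely. Put
$$t(\mathcal A)=\sup\{\mu(X):X\in\mathcal A^\perp\}.$$
This supremum is attained. Indeed, if $X_n\in\mathcal A^\perp$ for all $n$, then $\bigcup_n(X_n\setminus\bigcup_{k\le n}A_k)$ lies in $\mathcal A^\perp$ and almost contains every $X_n$.

By taking the union of a minimizing sequence of families, choose $\mathcal A$ with $t=t(\mathcal A)$ least. Choose $X\in\mathcal A^\perp$ with $\mu(X)=t$.

Suppose $t>0$, and let $\nu(B)=\mu(B\cap X)/t$. Given $\nu$-null sets $B_n$, minimality yields
$$Y\in(\mathcal A\cup\{B_n\cap X:n\in\omega\})^\perp\quad\text{with }\mu(Y)=t.$$
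Since $X\cup Y\in\mathcal A^\perp$, we have $\mu(X\cup Y)=t$, and hence $\mu(X\cap Y)=t$. So $\omega\setminus(X\cap Y)$ is $\nu$-null and almost contains every $B_n$. The $\nu$-null sets therefore form a P-ideal, contradicting (1).

Thus $t=0$. Adding the singletons to $\mathcal A$ and disjointifying proves the Claim.

Now let $\phi$ be a state on $M(A)/A$, and write $\pi$ for this quotient map too. Take an increasing approximate unit $(u_n)$ of positive contractions with $u_0=0$. For $X\subseteq\omega$, the sum
$$\Theta(X)=\sum_{n\in X}(u_{n+1}-u_n)$$
converges strictly, because its partial sums over indices $n\ge m$ lie between $0$ and $1-u_m$. Apply the Claim to the measure $\mu(X)=\phi(\pi\Theta(X))$, and put
$$a=\sum_k2^{-k}\pi\Theta(N_k).$$
Then $\phi(a)=0$.

Suppose $ab=0$, with $b=\pi(B)$. For fixed $k$, the elements $y_m=B^*\Theta(N_k\setminus m)B$ lie in $A$ and decrease to $0$ in the strict topology. They also converge in norm. To see this, let first $m$ and then $n$ tend to infinity in
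$$\|y_m\|^{1/2}\le\|u_ny_mu_n\|^{1/2}+\|(1-u_n)y_0(1-u_n)\|^{1/2}.$$

Choose $m_k$ with $\|B^*\Theta(N_k\setminus m_k)B\|\le2^{-k}$, and let $Y=\bigcup_k(N_k\setminus m_k)$. Then
$$B^*\Theta(Y)B=\sum_kB^*\Theta(N_k\setminus m_k)B\in A.$$
So $c=\pi\Theta(Y)$ satisfies $cb=0$. The complement of $Y$ meets each $N_k$ finitely, so $\phi(c)=1$. Therefore $\phi(b)=\phi(cb)=0$.

**(4)⇒(1).** Suppose the null sets of $\mu$ form a P-ideal. We show that the state
$$\phi(\pi(T))=\int\langle Te_n,e_n\rangle\,d\mu(n)$$
is directed. Given $p,q\in\mathcal P(\phi)$, lift $2-p-q$ to an operator $D\ge0$ that is diagonal in some basis. Use the notation $R_J$ and $J_k$ of Lemma 2.2.

The sets $\{n:\langle De_n,e_n\rangle\ge1/k\}$ are null. So there is $X$ with $\mu(X)=1$ along which $\langle De_n,e_n\rangle\to0$. As $R_{J_k}\le kD$, also $\langle R_{J_k}e_n,e_n\rangle\to0$ along $X$. We can therefore choose $m_k$ with
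$$\sup_{n\in X}\langle R_{J_k\setminus m_k}e_n,e_n\rangle\le2^{-k}.$$
For $J=\bigcup_k(J_k\setminus m_k)$, dominated convergence gives $\langle R_Je_n,e_n\rangle\to0$ along $X$. Thus $r=1-\pi(R_J)$ belongs to $\mathcal P(\phi)$. Since $D(1-R_J)$ is compact, $r\le p,q$. ∎

## 4. Proof of Theorem A

A forcing is *bounding* if every function in $\omega^\omega$ in the extension is bounded pointwise by a ground-model function.

**Lemma 4.1.** *Let $\mathbb B$ be ccc and bounding, and let $b\in\mathbb B$ force that $\dot{\mathcal J}$ is a ccc P-ideal. Then*
$$\mathcal I=\{X\subseteq\omega:b\Vdash\check X\in\dot{\mathcal J}\}$$
*is a ccc P-ideal in the ground model.*

*Proof.* Clearly $\mathcal I$ is an ideal. Given $X_n\in\mathcal I$, choose a name $\dot f$ with $b\Vdash\bigcup_n(X_n\setminus\dot f(n))\in\dot{\mathcal J}$. There is a countable maximal antichain below $b$, each member of which forces a specific ground-model bound on $\dot f$. Let $g$ eventually dominate all these bounds.

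Then $b$ forces that $\bigcup_n(X_n\setminus g(n))$ is almost contained in $\bigcup_n(X_n\setminus\dot f(n))$. So the former set lies in $\mathcal I$, and it almost contains every $X_n$.

Suppose the sets $X_\alpha$, $\alpha<\omega_1$, have pairwise intersections in $\mathcal I$. Then $b$ forces that $\{\alpha:X_\alpha\notin\dot{\mathcal J}\}$ is countable. By the ccc, $b$ forces this set to be contained in a fixed $\beta<\omega_1$. Hence $X_\beta\in\mathcal I$, and $\mathcal I$ is ccc. ∎

By [FSZ], there is a model $W$ of ZFC with no ccc P-ideal. Take any cardinal $\kappa$ of $W$ with $\kappa^{\aleph_0}=\kappa\ge\aleph_2$, and add $\kappa$ random reals using the measure algebra. This forcing is ccc and bounding, and it forces $2^{\aleph_0}=\kappa$.

By Lemma 4.1, the extension has no ccc P-ideal. Null ideals of measures are ccc, so condition (1) of Proposition 3.1 holds there. Theorem A follows. ∎

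## 5. Silver extensions

We build a chain of projections that compresses each continuous family of operators to scalars almost everywhere. This adapts the idea behind Mokobodzki's construction of medial limits under CH [Mey]. We then show that almost-everywhere information suffices for Silver names.

Let $\mathbf B$ be the compact metrizable space of self-adjoint contractions on $H$, with the weak operator topology. For a projection $R$ and $N\in\omega$, put
$$K(R,N)=\{T\in\mathbf B:\ \|R(T-t)R\|_{\rm HS}\le N\text{ for some }t\in[-1,1]\}.$$
This set is closed, because the Hilbert–Schmidt norm is weakly lower semicontinuous. We write $\lambda$ for the fair-coin product probability.

**Lemma 5.1.** *Let $F:2^\omega\to\mathbf B$ be continuous, and let $P$ be a projection of infinite rank. There is a projection $R\le P$ of infinite rank such that $F(x)\in\bigcup_NK(R,N)$ for $\lambda$-almost every $x$.*

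*Proof.* Take an orthonormal sequence $(v_n)$ in the range of $P$, and put $t_{mn}(x)=\langle F(x)v_m,v_n\rangle$. For fixed $m$, we have $t_{mn}\to0$ pointwise and boundedly, hence in $L^2(\lambda)$. Passing to a subsequence of $(v_n)$, we may assume that
$$\sum_{m\ne n}\|t_{mn}\|_{L^2}^2<\infty$$
and that $t_{nn}$ converges weakly in $L^2$ to some $h:2^\omega\to[-1,1]$.

By Mazur's lemma, there are successive finite sets $I_k$ and numbers $c_n\ge0$ with $\sum_{n\in I_k}c_n=1$ such that
$$h_k=\sum_{n\in I_k}c_nt_{nn}\quad\text{satisfies}\quad\|h_k-h\|_{L^2}\le2^{-k}.$$
Let $R$ project onto the closed span of the orthonormal vectors $w_k=\sum_{n\in I_k}\sqrt{c_n}\,v_n$.

For almost every $x$, the compression of $F(x)$ to the closed span of the $v_n$ is a Hilbert–Schmidt perturbation of the diagonal operator $D(x)$ with entries $t_{nn}(x)$. The operator $R(D(x)-h(x))R$ is diagonal with respect to $(w_k)$, with entries $h_k(x)-h(x)$. These entries are square summable for almost every $x$. ∎

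A *Silver condition* is a partial function from $\omega$ to $2$ with infinitely many *free points*, meaning points outside its domain. Conditions are ordered by reverse inclusion. For a nonempty countable set $S$, a family $c=(c_\alpha)_{\alpha\in S}$ of Silver conditions defines the **cube**
$$[c]=\{z\in2^{S\times\omega}:z(\alpha,\cdot)\supseteq c_\alpha\text{ for all }\alpha\in S\}.$$
The next lemma is well known when $S$ is a singleton.

**Lemma 5.2.** *Every closed set $C\subseteq2^{S\times\omega}$ with $\lambda(C)>0$ contains a cube.*

*Proof.* Let $\tau_s$ flip the coordinate $s\in S\times\omega$. For measurable $E$ and $\varepsilon>0$, approximation by clopen sets shows that $\lambda(E\,\triangle\,\tau_sE)<\varepsilon$ for all but finitely many $s$.

Let $(\alpha_n)$ list each element of $S$ infinitely often. Starting with $C_0=C$, choose distinct $s_n\in\{\alpha_n\}\times\omega$ such that $C_{n+1}=C_n\cap\tau_{s_n}C_n$ has positive measure.

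The flips commute, so the nonempty compact set $\bigcap_nC_n$ is invariant under every $\tau_{s_n}$. Take one of its points and free all the coordinates $s_n$. The resulting cube lies in $C$. ∎

Let $\mathbb P$ be a nontrivial countable support iteration or product of Silver forcing. It is proper, and so preserves $\omega_1$. We need the following form of continuous reading of names, proved by the usual fusion argument.

**Lemma 5.3.** *Suppose $\mathbf p\Vdash\dot y\in2^\omega$. There are a nonempty countable set $S$ and a continuous $F:2^{S\times\omega}\to2^\omega$ with the following property. For every ground-model cube $[c]$, some extension of $\mathbf p$ forces that $\dot y=F(z)$ for some $z\in[c]$.*

*Proof.* We treat iterations. For products, omit the names and the case distinction in the definition of $\mathbf q'$ below.

For Silver conditions $s,c$, let $s*c$ extend $s$ by assigning the value $c(i)$ to its $i$-th free point, for each $i\in\operatorname{dom}c$. Write $s'\le_ns$ if $s'\le s$ and their first $n$ free points agree.

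For $\mathbf q\in\mathbb P$ and a ground-model countable family $c=(c_\alpha)$, define $\mathbf q*c\le\mathbf q$ coordinatewise, using names for $\mathbf q(\alpha)*c_\alpha$. This includes $\mathbf q*\sigma$ for $\sigma\in2^{E\times n}$, where $E$ is a finite set of coordinates.

Write $\mathbf q'\le_{E,n}\mathbf q$ if $\mathbf q'\le\mathbf q$ and $\mathbf q'{\restriction}\alpha\Vdash\mathbf q'(\alpha)\le_n\mathbf q(\alpha)$ for all $\alpha\in E$. In that case $\mathbf q'*\sigma\le\mathbf q*\sigma$ for all $\sigma\in2^{E\times n}$. We use two observations.

(a) *The conditions $\mathbf q*\sigma$, $\sigma\in2^{E\times n}$, are predense below $\mathbf q$.*

Given $\mathbf r\le\mathbf q$, treat the elements $\alpha\in E$ in decreasing order. Extend $\mathbf r(\alpha)$ to be defined at the first $n$ free points of $\mathbf q(\alpha)$, and extend $\mathbf r{\restriction}\alpha$ to decide the $n$ values. The resulting condition is below some $\mathbf q*\sigma$.

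(b) *If $\mathbf r\le\mathbf q*\sigma$, there is $\mathbf q'\le_{E,n}\mathbf q$ with $\mathbf q'*\sigma\le\mathbf r$.*

Define the name $\mathbf q'(\alpha)$ as follows. If $\mathbf r{\restriction}\alpha$ is not in the generic filter, it is $\mathbf q(\alpha)$. Otherwise it is $\mathbf r(\alpha)$, except that for $\alpha\in E$ the first $n$ free points of $\mathbf q(\alpha)$ are removed from the domain. Then $\mathbf q'\le_{E,n}\mathbf q$. Induction on $\alpha$ gives $(\mathbf q'*\sigma){\restriction}\alpha\le\mathbf r{\restriction}\alpha$, since any condition below $\mathbf r{\restriction}\alpha$ forces $(\mathbf q'*\sigma)(\alpha)=\mathbf r(\alpha)$.

Now put $\mathbf q_0=\mathbf p$. Applying (b) finitely often at each step, construct $\mathbf q_{n+1}\le_{E_n,n}\mathbf q_n$ such that $\mathbf q_{n+1}*\sigma$ decides $\dot y(n)$ for every $\sigma\in2^{E_n\times n}$. Call the decided value $F_n(\sigma)$. By bookkeeping, choose the nonempty finite sets $E_n$ increasing, with union $S$ containing all the supports.

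Let $\mathbf q$ be the fusion, so that $\mathbf q(\alpha)$ names $\bigcup_n\mathbf q_n(\alpha)$. Then $\mathbf q\le_{E_n,n}\mathbf q_{n+1}$ for every $n$. Define
$$F(z)(n)=F_n\big(z{\restriction}(E_n\times n)\big).$$

Let $\dot z(\alpha,i)$ name the value of the $\alpha$-th generic real at the $i$-th free point of $\mathbf q(\alpha)$. Each $\mathbf q*\sigma$ forces $\sigma\subseteq\dot z$. So (a) gives $\mathbf q\Vdash\dot y=F(\dot z)$. Finally, $\mathbf q*c$ forces $\dot z\in[c]$. ∎

Ground-model operators are interpreted in extensions through their matrices. This preserves algebraic operations, norms and compactness. A ground-model continuous surjection $2^\omega\to\mathbf B$ remains surjective, since its range is compact and dense. So Lemma 5.3 also holds for names of elements of $\mathbf B$, with $F$ taking values in $\mathbf B$.

**Proof of Theorem C.** Using CH, enumerate the continuous maps $2^\omega\to\mathbf B$ as $(F_\xi)_{\xi<\omega_1}$. Every decreasing sequence of nonzero projections in $\mathcal Q$ has a nonzero lower bound (see [Bi, §5]). By Lemma 5.1, we can therefore choose recursively projections $R_\xi$ of infinite rank such that the $r_\xi=\pi(R_\xi)$ decrease and
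$$F_\xi(x)\in\bigcup_NK(R_\xi,N)\quad\text{for almost every }x.$$

Suppose $\mathbf p\Vdash\dot T\in\mathbf B$, and take $F:2^{S\times\omega}\to\mathbf B$ from Lemma 5.3. Up to a bijection of coordinates, $F$ is some $F_\xi$. So for some $N$, the closed set $F^{-1}[K(R_\xi,N)]$ has positive measure. By Lemma 5.2 it contains a cube $[c]$.

This inclusion persists in the extension, because the ground-model points of $[c]$ are dense in $[c]$. Hence some extension of $\mathbf p$ forces $\dot T\in K(R_\xi,N)$.

Work now in the extension. By density and linearity, for every $a\in\mathcal Q$ there is a unique scalar $\phi(a)$ such that
$$r_\xi ar_\xi=\phi(a)r_\xi\quad\text{for all sufficiently large }\xi<\omega_1.\tag{1}$$
Clearly $\phi$ is a state. By (1), it is the only state taking the value $1$ at every $r_\xi$. The states with this property form a face, so $\phi$ is pure.

If $p\in\mathcal P(\phi)$, then $r_\xi pr_\xi=r_\xi$ for some $\xi$, and so $r_\xi\le p$. Thus the chain $(r_\xi)$ generates $\mathcal P(\phi)$, and $\phi$ is directed.

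That $\mu=\mu_\phi$ is a P-measure follows from [Bi, Theorem 6.2]; we also give a direct proof. Let $(X_n)$ be decreasing, and put $Z_0=\omega\setminus X_0$ and $Z_{n+1}=X_n\setminus X_{n+1}$. As $\omega_1$ is preserved, one $\xi$ satisfies (1) for all the $p_{Z_n}$. Writing $R=R_\xi$, we have
$$\lim_m\|RP_{Z_n\setminus m}R\|=\|\pi(P_{Z_n}R)\|^2=\mu(Z_n).$$
Choose $m_n$ with $\|RP_{Z_n\setminus m_n}R\|\le\mu(Z_n)+2^{-n}$, and let $Y=\bigcup_n(Z_n\setminus m_n)$. For every $N$,
$$\mu(Y)\le\sum_{n<N}\mu(Z_n)+\sum_{n\ge N}\|RP_{Z_n\setminus m_n}R\|\le1-\inf_n\mu(X_n)+2^{1-N}.$$
So $\omega\setminus Y$ is a pseudointersection of $(X_n)$ of measure $\inf_n\mu(X_n)$. ∎

## 6. A P-measure without directed pure states

As in [BCM], we first build a model around one selective ultrafilter and then add random reals. The first step combines Shelah's tree forcing for preserving a selective ultrafilter [Sh] with the almost disjoint sets of [FSZ]. We prove the version we need. The argument that excludes directed pure states is in §6.2.

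Recall that an ultrafilter is selective if and only if it is both a P-point and a Q-point. For each $h\in\omega^\omega$, a selective ultrafilter contains a set $B$ with $m\ge h(n)$ for all $n<m$ in $B$. Finite-to-one images of selective ultrafilters are selective.

### 6.1. The ground model

Let $\mathcal U$ be selective. Call a filter $\mathcal F$ **apart** from $\mathcal U$ if, for every partition of $\omega$ into finite intervals, there are $A\in\mathcal U$ and $F\in\mathcal F$ such that no interval meets both. By grouping the intervals in consecutive pairs in the two possible ways, we can also ensure that $A$ and $F$ do not meet adjacent intervals.

Let $\Sigma_i=(2^i)^i$ be the set of $i$-tuples of binary words of length $i$. Consider nonempty trees $T\subseteq\bigcup_k\prod_{i<k}\Sigma_i$ without terminal nodes. Let $L_n(T)$ be the set of $i\ge n$ with the following property:

> For every $t\in T$ of length $i$ and every $w\in(2^i)^n$, some $s\in\Sigma_i$ extending $w$ has $t^\frown s\in T$.

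The sets $L_n(T)$ decrease with $n$. Let $\mathbb T(\mathcal F)$ consist of the trees with $L_n(T)\in\mathcal F$ for all $n$, ordered by inclusion.

Finite unions of conditions are conditions. So is the subtree $T_t$ of nodes comparable with a given $t\in T$. The forcing adds a generic branch $g\in\prod_i\Sigma_i$.

**Lemma 6.1.** *If $\mathcal F$ is a P-filter apart from $\mathcal U$, then $\mathbb T(\mathcal F)$ is proper and bounding, and it forces that $\mathcal U$ generates an ultrafilter.*

*Proof.* Fix a condition $T$, a name $\dot X$ for a subset of $\omega$, and a countable elementary submodel $M$ containing these and the forcing. For $T'\le T$ put
$$A(T')=\{m:\text{some extension of }T'\text{ forces }m\in\dot X\}.$$
If some $A(T')\notin\mathcal U$, then $T'$ forces that $\dot X$ is disjoint from a member of $\mathcal U$. So assume that all the $A(T')$ belong to $\mathcal U$. This holds in particular for $\dot X=\check\omega$.

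We find $T^*\le T$ forcing that $\dot X$ contains a member of $\mathcal U$, such that for each dense open $D\in M$ some finite subset of $D\cap M$ is predense below $T^*$. This proves all three assertions.

Enumerate the dense open sets in $M$ as $(D_j)$. For each increasing sequence $u=(k_0,m_0,\dots,k_{j-1},m_{j-1})$ define a condition $T^u\in M$, starting with $T^\emptyset=T$.

Given $T^u$ and further entries $k<m$, choose for each $t\in T^u$ of length $k$ an extension of $(T^u)_t$ in $D_j\cap M$. If $m\in A((T^u)_t)$, require it to force $m\in\dot X$. Let $T^{u,k,m}$ be the union of these finitely many extensions.

The chosen extensions are predense below $T^{u,k,m}$, and this tree agrees with $T^u$ through length $k$. It forces $m\in\dot X$ whenever $m$ belongs to
$$A(u,k)=\bigcap\{A((T^u)_t):t\in T^u,\ |t|=k\}\in\mathcal U.$$

Take pseudointersections $A\in\mathcal U$ of all the $A(u,k)$, and $F\in\mathcal F$ of all the $L_n(T^u)$. Choose $0=n_0<n_1<\cdots$ such that, whenever $k$, $n$ and the entries of $u$ are at most $n_i$,
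$$A\setminus n_{i+1}\subseteq A(u,k),\qquad F\setminus n_{i+1}\subseteq L_n(T^u).\tag{2}$$

Put $I_i=[n_i,n_{i+1})$. By selectivity and apartness, shrink $A$ and $F$ within their filters so that:

- $A=\{m_j:j\in\omega\}$ with $m_j\in I_{i_j}$, where $i_0\ge1$ and $i_{j+1}\ge i_j+2$;
- $F$ misses $I_{i_j-1}\cup I_{i_j}\cup I_{i_j+1}$ for every $j$.

Put $k_j=n_{i_j-1}$, so that $k_j<m_j<k_{j+1}$. Let $T^j=T^{(k_0,m_0,\dots,k_{j-1},m_{j-1})}$. By (2), $T^{j+1}$ forces $m_j\in\dot X$, and
$$F\cap[k_j,k_{j+1})\subseteq F\setminus n_{i_j+2}\subseteq L_j(T^{j+1}).$$

The tree $T^*=\bigcap_jT^j$ agrees with $T^{j+1}$ through length $k_{j+1}$. Hence $F\setminus k_n\subseteq L_n(T^*)$ for every $n$, and $T^*$ is a condition. It lies below every $T^j$, so it has the required properties. ∎

**Lemma 6.2.** *Let $\mathcal F$ be a P-filter in $V$, and let $W$ contain a $\mathbb T(\mathcal F)$-generic extension of $V$. Suppose $W$ is bounding over $V$ and has the same $\omega_1$. Then no ccc P-filter of $W$ contains $\mathcal F$.*

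*Proof.* Suppose one does, and let $\mathcal J$ be its dual ideal. For $z\in2^\omega\cap V$, put
$$X_{n,z}=\{i>n:g(i)_n=z{\restriction}i\}.$$
For fixed $n$ these sets are pairwise almost disjoint, so all but countably many lie in $\mathcal J$. Choose $z$ with $X_{n,z}\in\mathcal J$ for all $n$. By the P-ideal property and bounding, there is $h\in V$ such that
$$Y=\bigcup_n(X_{n,z}\setminus h(n))\in\mathcal J.$$

Work in $V$, and let $T$ be any condition. Choose $F\in\mathcal F$ and a strictly increasing sequence $a_n\ge h(n)$ with $F\setminus a_n\subseteq L_{n+1}(T)$. Let $T'$ consist of those $t\in T$ such that $t(i)_n=z{\restriction}i$ whenever $i<|t|$ and $i\in F\cap[a_n,a_{n+1})$.

Then $T'$ has no terminal nodes, and $F\setminus a_n\subseteq L_n(T')$ for all $n$. So $T'$ is a condition, and it forces $F\setminus a_0\subseteq Y$. By genericity, $Y$ contains a member of $\mathcal F$. This contradicts $Y\in\mathcal J$. ∎

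**Proposition 6.3.** *There is a model $W$ with a selective ultrafilter $\mathcal U$ such that no ccc P-filter is apart from $\mathcal U$.*

*Proof.* Start with GCH, a diamond sequence on $\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$, and a selective ultrafilter $\mathcal U$. We also write $\mathcal U$ for the filter it generates in extensions.

Perform a countable support iteration of length $\omega_2$. At stage $\alpha$, force with $\mathbb T(\mathcal F)$ if the diamond sequence gives a name whose value $\mathcal F$ is a P-filter apart from $\mathcal U$. Otherwise force trivially.

Countable support iterations of proper forcings preserve properness, bounding, and the property that a given P-point generates an ultrafilter [BJ, Chapter 6]. Bounding also preserves the Q-point property. So Lemma 6.1 shows inductively that the iteration is proper and bounding, and that $\mathcal U$ stays selective. The iterands have size at most $\aleph_1$, the iteration is $\aleph_2$-cc, and the intermediate models $V[G_\alpha]$ satisfy CH.

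Suppose the final model $W$ has a ccc P-filter $\mathcal F$ apart from $\mathcal U$. By the usual reflection argument, for club-many $\alpha$ of cofinality $\omega_1$, the filter $\mathcal F\cap V[G_\alpha]$ belongs to $V[G_\alpha]$ and is there a P-filter apart from $\mathcal U$. At some such stage it is guessed. This contradicts Lemma 6.2. ∎

### 6.2. Proof of Theorem D

We use two known facts about adding random reals with a measure algebra.

- **(R1)** Every ground-model P-point extends to a P-measure (Borodulin-Nadzieja and Sobota [BS]).
- **(R2)** No ground-model selective ultrafilter extends to a P-point (Kunen; see [BCM]).

Add any infinite number of random reals to the model $W$ of Proposition 6.3. By (R1), the extension has a P-measure. Suppose a condition $b$ forces that $\dot\phi$ is a directed pure state. We derive a contradiction with (R2).

**Step 1: concentrating the state on a selective ultrafilter.** By Corollary 2.3 and Lemma 4.1,
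$$\mathcal I=\{X\in\mathscr P(\omega)\cap W:b\Vdash\mu_{\dot\phi}(X)=0\}$$
is a ccc P-ideal in $W$. Let the interval partition $(I_n)$ witness that its dual filter is not apart from $\mathcal U$. Define $f(i)=n$ for $i\in I_n$, and let $\mathcal V=f(\mathcal U)$. Then $\mathcal V$ is selective, and $f^{-1}[B]\notin\mathcal I$ for every $B\in\mathcal V$.

There is $B_0\in\mathcal V$ such that $f^{-1}[B_0\setminus B]\in\mathcal I$ for all $B\in\mathcal V$. Otherwise, since $\mathcal V$ is a P-point, we could build a $\subseteq^*$-decreasing sequence $(C_\alpha)_{\alpha<\omega_1}$ in $\mathcal V$ with every $f^{-1}[C_\alpha\setminus C_{\alpha+1}]\notin\mathcal I$. This would contradict the ccc.

Write $Z_X=P_{f^{-1}[X]}$ and $z_X=\pi(Z_X)$. Since $f^{-1}[B_0]\notin\mathcal I$, there is a generic $G\ni b$ for which $\phi(z_{B_0})>0$. In $W[G]$, put
$$\psi(a)=\frac{\phi(z_{B_0}az_{B_0})}{\phi(z_{B_0})}.$$
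This is a vector state in the GNS representation of $\phi$. By Kadison transitivity it is unitarily equivalent to $\phi$, so it is pure and directed. Moreover, $\psi(z_B)=1$ for all $B\in\mathcal V$.

**Step 2: purity produces an ultrafilter.** Take any $a=\pi(T)\in\mathcal Q$ in $W[G]$, and let $E_n=P_{I_n}$. By bounding, there is $h\in W$ such that
$$\|E_nTZ_{\omega\setminus h(n)}\|+\|Z_{\omega\setminus h(n)}TE_n\|\le2^{-n}\qquad(n\in\omega).$$
Choose $B\in\mathcal V$ with $m\ge h(n)$ whenever $n<m$ are in $B$. Then
$$Z_BTZ_B-\sum_{n\in B}E_nTE_n$$
is a norm-convergent sum of finite-rank operators. So $z_Baz_B$ commutes with $z_X$ for every $X\subseteq\omega$ in $W[G]$. Since $\psi(z_B)=1$, we get
$$\psi(a)=\psi(z_Xaz_X)+\psi\big((1-z_X)a(1-z_X)\big).$$

This holds for all $a$ and $X$. If $0<\psi(z_X)<1$, it expresses $\psi$ as a proper convex combination of two distinct states, contradicting purity. Hence
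$$\mathcal V'=\{X:\psi(z_X)=1\}$$
is an ultrafilter extending $\mathcal V$.

**Step 3: $\mathcal V'$ is a P-point.** Let $X_n\in\mathcal V'$ for $n\in\omega$. By Corollary 2.3, the sets $f^{-1}[X_n]$ have a pseudointersection $Y$ with $\mu_\psi(Y)=1$. Then $f[Y]\in\mathcal V'$ is a pseudointersection of the $X_n$.

This contradicts (R2) and proves Theorem D. ∎
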